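\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ejm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}

\title[Nilpotent quotients of conjugate line arrangements]{Nilpotent quotients of the fundamental groups of Galois-conjugate line arrangements}
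\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal, Cogolludo, Guerville-Ball\'e and Marco found two line arrangements, conjugate over the fifth cyclotomic field, whose fundamental groups differ in their nilpotent quotients of class three. We determine, for every number field $K$ and every $c$, which embeddings of $K$ can be distinguished by the quotients of class $c$ of arrangements over $K$. They are those which differ, up to complex conjugation, on an explicit abelian subfield $K_c$. A single supersolvable line arrangement over $K$ distinguishes all of them, for all $c$ at once. As a consequence there are arbitrarily large families of conjugate supersolvable arrangements whose groups first differ in any prescribed class $c\geq 3$. We also give families whose groups are pairwise non-isomorphic but have the same finite quotients and the same nilpotent quotients.
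\end{abstract}

\maketitle

\section*{Introduction}

The combinatorics of a complex line arrangement determines the cohomology ring of its complement~\cite{OS}, but not the fundamental group $G$. This was shown by Rybnikov~\cite{Ry,ACCM07}, whose two groups already differ in the quotient $G/\gamma_4G$ of the lower central series. Real examples were later distinguished by the torsion of $\gamma_4G/\gamma_5G$ in~\cite{AGV}.

The problem is more delicate for arrangements with Galois-conjugate equations. As for Serre's conjugate varieties~\cite{Se}, their groups have the same profinite completion. They also have the same graded groups $\gamma_kG/\gamma_{k+1}G$, torsion included, the same Chen groups and the same characteristic varieties; see Suciu~\cite{Su}. Conjugate arrangements with different embedded topology were found in~\cite{ACCM05,Gu16}. Artal, Cogolludo, Guerville-Ball\'e and Marco~\cite{ACGM} then proved that two conjugate arrangements of twelve lines over $\QQ(\zeta_5)$ have non-isomorphic groups. Their proof is a machine computation with a truncated Alexander invariant, which again detects a difference in $G/\gamma_4G$. With the same method Guerville-Ball\'e~\cite{Gu22} obtained a pair of eleven lines over $\QQ(\zeta_5)$ and a triple of twelve lines over $\QQ(\zeta_7)$. One may ask over which fields such examples exist, whether deeper nilpotent quotients are ever needed, and whether nilpotent quotients always suffice.

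This paper answers the three questions. For a number field $K$ and an integer $c\geq1$, let $K_c$ be the compositum of the fields
\[
K\cap\QQ(\mu_{p^\infty}),\qquad p\text{ prime},\quad [K(\mu_{2p}):K]\leq c-2 .
\]
Our main result, Theorem~\ref{thm-main}, has two parts. If two embeddings of $K$ in $\CC$ agree on $K_c$ up to complex conjugation, then they give isomorphic quotients $G/\gamma_{c+1}G$ for \emph{every} arrangement over $K$. Conversely, there is \emph{one} supersolvable line arrangement over $K$ for which, for every $c$, these are the only isomorphisms.

The examples of~\cite{ACGM,Gu22} belong to the case $K=K_3$. If $K$ has a real place then $K_3=\QQ$, so class three never distinguishes conjugates of a real arrangement. Every $c\geq3$ occurs as the first class in which two conjugate groups differ. We also construct conjugate groups which are not isomorphic although all their nilpotent quotients are (Corollary~\ref{cor-depth}). Since the examples are supersolvable, their complements are aspherical, and their groups are residually torsion-free nilpotent semidirect products of two free groups. No computer is used. On the other hand, we give no estimate for the number of lines, and we do not classify the full groups of conjugate arrangements.

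The proof builds, for a given finite linear symmetry, an arrangement whose group remembers that symmetry. It then extracts a congruence like the one which classifies lens spaces up to homotopy. Several ingredients come from elsewhere. Homological rigidity is due to Rybnikov and Marco~\cite{Ry,Ma}. The role of the cyclotomic character in the example of~\cite{ACGM} was pointed out in~\cite{Su}; for linking invariants it goes back to Cadegan-Schlieper, see~\cite{Gu22}. Galois weights modulo a prime were used by Cirici and Horel~\cite{CH} to prove partial formality, and Lemma~\ref{lem-weights} is in that spirit. Lemma~\ref{lem-hasse} is in the line of Pickel's work~\cite{Pi}. Comparing the two projections of a configuration space through its diagonal is a familiar device in anabelian geometry~\cite{Na}. The trace argument at the prime $2$ is modelled on the Burnside ring congruences~\cite{tD}.

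In \S\ref{sec-arr} we fix the notation and recall some facts on conjugate and fiber-type arrangements. The isomorphisms between nilpotent quotients are constructed in \S\ref{sec-iso}. In \S\ref{sec-rigid} we build the line arrangements which remember a symmetry, and in \S\ref{sec-bar} we obtain the congruences from a truncated bar complex. The main theorem and its consequences are proved in \S\ref{sec-main}.

\section{Arrangements and their conjugates}\label{sec-arr}

\subsection{Groups and multipliers}
\mbox{}

Throughout, $K$ is a number field and $\sigma,\tau$ are embeddings of $K$ in $\CC$. An \emph{arrangement over $K$} is a finite set $\cA$ of affine hyperplanes of some $K^n$. A line arrangement in $\PP^2$ whose lines are defined over $K$ is viewed as an affine one by sending a line to infinity.

Let $M(\cA^\sigma)\subset\CC^n$ be the complement of the hyperplanes obtained by applying $\sigma$ to the equations, and put
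\[
G(\cA^\sigma)=\pi_1(M(\cA^\sigma)),\qquad N_c(\cA^\sigma)=G(\cA^\sigma)/\gamma_{c+1}G(\cA^\sigma).
\]
Here $\gamma_1G=G$, $\gamma_{k+1}G=[G,\gamma_kG]$, $[a,b]=aba^{-1}b^{-1}$ and $\gr_kG=\gamma_kG/\gamma_{k+1}G$. We allow $c=\infty$, with the conventions $\gamma_\infty G=1$ and $\infty\pm k=\infty$. For every $\sigma$, the abelianization of $G(\cA^\sigma)$ is free on the classes $x_H$ of the meridians of the hyperplanes $H\in\cA$.

Let $P$ be a linear surjection and $\cY$ an arrangement in its target with $P^{-1}\cY\subset\cA$. Then $P$ induces a surjection $P_*:G(\cA^\sigma)\to G(\cY^\sigma)$, well defined up to conjugation. Its kernel is normally generated by the meridians of $\cA\setminus P^{-1}\cY$.

\begin{dfn}
A \emph{symmetric pair} $(C,\cB)$ of dimension $d$ consists of a finite group $C\subset\GL_d(K)$ and a $C$-invariant arrangement $\cB$ in $K^d$, such that the fixed subspace of each $g\neq1$ in $C$ lies in a member of $\cB$. Then $C$ acts freely on $M(\cB^\sigma)$. We put
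\[
\Gamma(\cB^\sigma)=\pi_1(M(\cB^\sigma)/C),\qquad \Gamma_c(\cB^\sigma)=\Gamma(\cB^\sigma)/\gamma_{c+1}G(\cB^\sigma).
\]
Thus $\Gamma_c(\cB^\sigma)$ has normal subgroup $N_c(\cB^\sigma)$ with quotient $C$.
\end{dfn}

\begin{dfn}
Consider a homomorphism from $G(\cA^\sigma)$ or $N_c(\cA^\sigma)$ to $N_c(\cA^\tau)$, or a continuous homomorphism between their profinite or pro-$p$ completions. It has \emph{multiplier} $\lambda$, a unit of $\ZZ$, $\widehat\ZZ$ or $\ZZ_p$, if it sends $x_H$ to $\lambda x_H$ for all $H$. A homomorphism $\Gamma_c(\cB^\sigma)\to\Gamma_c(\cB^\tau)$, or one between the profinite completions, has multiplier $\lambda$ if it induces the identity on $C$ and its restriction to $N_c$ has multiplier $\lambda$.
\end{dfn}

Complex conjugation gives an isomorphism $G(\cA^\tau)\to G(\cA^{\bar\tau})$ with multiplier $-1$. Let $\chi=(\chi_p):\Aut(\CC)\to\widehat\ZZ^\times$ be the cyclotomic character. The following fact is standard; compare \cite[Theorem~C]{Su}.

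\begin{lema}\label{lem-galois}
Let $\rho\in\Aut(\CC)$ and $\tau=\rho\sigma$. There are isomorphisms of profinite completions $\widehat N_c(\cA^\sigma)\to\widehat N_c(\cA^\tau)$ and $\widehat\Gamma_c(\cB^\sigma)\to\widehat\Gamma_c(\cB^\tau)$ with multiplier $\chi(\rho)$.
\end{lema}

\begin{proof}
By the Riemann existence theorem, base change by $\rho$ identifies the finite coverings of two conjugate varieties. It respects the $C$-covering $M\to M/C$, which is defined over $K$ together with its deck transformations. If $f$ is an equation of $H$, it takes the covering $y^n=f^\sigma$ to $y^n=f^\tau$, and the deck transformation $y\mapsto\zeta y$ to $y\mapsto\rho(\zeta)y$. This gives the multiplier.
\end{proof}

\subsection{The fields \texorpdfstring{$K_c$}{Kc}}\label{sec-fields}
\mbox{}

For a prime $p$, let $K^{(p)}$ be the largest subfield of $K$ which embeds in $\QQ(\mu_{p^\infty})$. It equals $\QQ$ for all but finitely many $p$. Put
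\[
d_p=[K(\mu_{2p}):K],\qquad U_p=\Gal(K(\mu_{p^\infty})/K)\subset\ZZ_p^\times .
\]
For every $\sigma$ we have $U_p=\chi_p(\Aut(\CC/\sigma K))$, and for $\rho\in\Aut(\CC)$,
\begin{equation}\label{eq-Up}
\rho\sigma=\sigma\text{ on }K^{(p)}\iff\chi_p(\rho)\in U_p .
\end{equation}
Let $q$ be the number of $p$-power roots of unity in $L=K(\mu_{2p})$. Since $1+2p\ZZ_p$ is procyclic, $U_p\cap(1+2p\ZZ_p)=1+q\ZZ_p$. Hence $U_p$ is the preimage of $\Gal(L/K)\subset(\ZZ/q)^\times$. If $p$ is odd, then $d_p$ divides $p-1$ and $U_p$ contains the roots of unity of order $d_p$. If $p=2$, then $d_2\leq2$, with equality exactly when $U_2\not\subset1+4\ZZ_2$.

\begin{dfn}
For $1\leq c<\infty$, the field $K_c\subset K$ is the compositum of the $K^{(p)}$ with $d_p\leq c-2$. It is $\QQ$ if there is no such prime.
\end{dfn}

\subsection{Fiber-type arrangements}\label{sec-ft}
\mbox{}

Fix ordered coordinates $z_1,\dots,z_n$. The $j$-th \emph{layer} $\cT_j$ of an arrangement $\cT$ consists of its members of the form $z_j=f(z_1,\dots,z_{j-1})$. We say that $\cT$ is \emph{fiber-type} if, whenever two distinct members $z_j=f$ and $z_j=f'$ of a layer meet, the hyperplane $f=f'$ belongs to $\cT$. Fiber-type line arrangements are supersolvable. A fiber-type arrangement is \emph{thick} if each layer contains two parallel hyperplanes.

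Every arrangement has a \emph{fiber-type closure}, obtained by adding the hyperplanes $f=f'$ successively for $j=n,n-1,\dots$. None of the added equations involves $z_n$. If we first add all the hyperplanes $z_j=0$ and $z_j=1$, we get the \emph{thick closure}.

We use the following results of Falk and Randell~\cite{FR85,FR88}. Let $\cT$ be fiber-type and $G=G(\cT^\sigma)$. Forgetting $z_n$ makes $M(\cT^\sigma)$ a fiber bundle with a section. Hence $M(\cT^\sigma)$ is aspherical and $G=F\rtimes G_0$, where $F$ is free on meridians of $\cT_n$ and $G_0$ is the group of $\cT_1\cup\dots\cup\cT_{n-1}$. The action of $G$ on $H_1(F)$ is trivial, and
\[
\gamma_kG=\gamma_kF\rtimes\gamma_kG_0\qquad\text{for all }k.
\]
The group $G$ is residually torsion-free nilpotent. In particular, roots in $G$ are unique.

Standard facts on free groups and free Lie rings, such as the theorems of Magnus, Witt and Friedrichs, can be found in \cite[Chapter~5]{MKS}.

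\begin{lema}\label{lem-center}
Let $\cT$ be fiber-type and $y\in\gr_kG(\cT^\sigma)$. Then $y=0$ in each of the following cases:
\begin{enumerate}
\item $k\geq2$, and every non-empty layer has a member $H$ with $[y,x_H]=0$;
\item $\cT$ is thick, and $[y,x_H]=0$ for all $H\in\cT$.
\end{enumerate}
\end{lema}

\begin{proof}
Otherwise take the least $j$ such that $y$ has non-zero image in the graded Lie ring of the group of $\cT_1\cup\dots\cup\cT_j$. This image lies in the free Lie ring on $\{x_H\}_{H\in\cT_j}$. There the centralizer of $x_H$ is $\ZZ x_H$, which is a contradiction in both cases.
\end{proof}

\section{Isomorphisms between nilpotent quotients}\label{sec-iso}

In this section $\cA$ is any arrangement over $K$ and $c$ is finite. We first show that the multiplier is the only obstruction to passing from the completions to the groups.

\begin{lema}\label{lem-hasse}
If there is an isomorphism $\widehat N_c(\cA^\sigma)\to\widehat N_c(\cA^\tau)$ with multiplier $1$, then there is an isomorphism $N_c(\cA^\sigma)\to N_c(\cA^\tau)$ with multiplier $1$.
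\end{lema}

\begin{proof}
Choosing meridians, write the two groups as $F/S$ and $F/S'$. Here $F$ is free nilpotent of class $c$ on generators $x_i$ indexed by $\cA$, and $S,S'\subset\gamma_2F$. The given isomorphism lifts to an automorphism $\hat\alpha:x_i\mapsto x_ih_i$ of $\widehat F$, with $h_i$ in the closure of $\gamma_2F$. It carries the closure of $S$ onto that of $S'$.

Let $U$ be the group of automorphisms of $F$ which are trivial on $H_1(F)$. It is finitely generated and nilpotent, so $F\rtimes U$ is polycyclic. Let $F^n$ be the subgroup generated by the $n$-th powers. Approximating the $h_i$ by elements of $\gamma_2F$, we find for each $n\geq1$ an element $\alpha_n\in U$ which agrees with $\hat\alpha$ on the finite group $F/F^n$. Then $\alpha_n(S)F^n=S'F^n$. So $S$ and $S'$ are conjugate in every finite quotient of $F\rtimes U$.

By a theorem of Grunewald and Segal~\cite{GS}, two subgroups of a polycyclic group which are conjugate in every finite quotient are conjugate. Since $S$ is normal in $F$, we get $S'=\alpha(S)$ for some $\alpha\in U$.
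\end{proof}

\begin{lema}\label{lem-weights}
If $c\leq d_p+1$, then every $\lambda\in\ZZ_p^\times$ is the multiplier of an automorphism of the pro-$p$ completion of $N_c(\cA^\sigma)$.
\end{lema}

\begin{proof}
We may assume $c=d+1$, where $d=d_p$. Write the completion as $F/S$, with $F$ the free pro-$p$ nilpotent group of class $c$ on generators $x_i$ and $S\subset\gamma_2F$. It is enough to find an automorphism of $F$ with multiplier $\lambda$ which maps $S$ into itself. By Lemma~\ref{lem-galois} this is possible for $\lambda\in U_p$. The automorphism $\psi_\lambda:x_i\mapsto x_i^\lambda$ acts by $\lambda^k$ on $\gr_kF$. This settles the case $d=1$, where $\gamma_2F=\gr_2F$.

Let $p$ be odd, and let $\omega\in U_p$ have order $d$. The automorphisms of $F$ with multiplier $1$ form a pro-$p$ group. Take an automorphism with multiplier $\omega$ which preserves $S$. Its prime-to-$p$ part has order $d$, has multiplier $\omega$ and preserves $S$. By the Schur--Zassenhaus theorem it is conjugate to $\psi_\omega$ by an automorphism with multiplier~$1$. After changing the generators, we may therefore assume $\psi_\omega(S)=S$.

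The group $\gamma_2F$ has class at most $(d+1)/2<p$. By the Lazard correspondence~\cite{La} it is functorially a Lie algebra over $\ZZ_p$, and its closed subgroups are subalgebras. The numbers $\omega^2,\dots,\omega^{d+1}$ are distinct modulo $p$. Hence this Lie algebra is the direct sum of the corresponding eigenspaces $E_2,\dots,E_{d+1}$ of $\psi_\omega$, with $E_k\cong\gr_kF$, and $S=\bigoplus_k(S\cap E_k)$. Since $\psi_\lambda$ commutes with $\psi_\omega$, it preserves $E_k$ and acts on it by $\lambda^k$. So it preserves $S$.

It remains to treat $p=2$, $d=2$, $c=3$. Now $\gamma_2F$ is abelian, and we write it additively. It is the direct sum of $\gamma_3F$ and the free $\ZZ_2$-module on the $x_{ij}=[x_i,x_j]$, $i<j$. The automorphisms with multiplier $\lambda=1+2s$ are given by $x_i\mapsto(x_ih_i)^\lambda$ with $h_i\in\gamma_2F$. In class three,
\[
[a^\lambda,b^\lambda]=\lambda^2[a,b]+\lambda\tbinom{\lambda}{2}\bigl([a,[a,b]]+[b,[a,b]]\bigr),\qquad \lambda\tbinom{\lambda}{2}=\lambda^2s .
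\]
So such an automorphism acts on $\gamma_2F$ as $\lambda^2(1+s\beta+\delta_h)$, where
\begin{align*}
\beta(x_{ij})&=[x_i,x_{ij}]+[x_j,x_{ij}],&\beta|_{\gamma_3F}&=2,\\
\delta_h(x_{ij})&=[x_i,h_j]-[x_j,h_i],&\delta_h|_{\gamma_3F}&=0 .
\end{align*}
It maps $S$ into $S$ if and only if $s\beta+\delta_h$ does. The pairs $(s,h)$ with this property form a $\ZZ_2$-module. As $U_2\not\subset1+4\ZZ_2$, one of them has $s$ odd. Hence every $s\in\ZZ_2$ occurs.
\end{proof}

\begin{prop}\label{prop-upper}
If $\sigma=\tau$ on $K_c$, there is an isomorphism $N_c(\cA^\sigma)\to N_c(\cA^\tau)$ with multiplier~$1$.
\end{prop}

\begin{proof}
Choose $\rho\in\Aut(\CC)$ with $\tau=\rho\sigma$. The group $\widehat N_c(\cA^\sigma)$ is the product of the pro-$p$ completions. Each factor has an automorphism with multiplier $\chi_p(\rho)^{-1}$. For $d_p\leq c-2$ this follows from \eqref{eq-Up} and Lemma~\ref{lem-galois}, and for the other primes from Lemma~\ref{lem-weights}. Compose the product of these automorphisms with the isomorphism induced by $\rho$, and apply Lemma~\ref{lem-hasse}.
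\end{proof}

\section{Homological rigidity and symmetries}\label{sec-rigid}

In this section $3\leq c\leq\infty$ and $\varepsilon=\pm1$. The arrangements that we construct depend neither on $c$ nor on the embeddings.

\subsection{A supersolvable line arrangement}
\mbox{}

\begin{lema}\label{lem-kill}
Let $\cA$ be an arrangement and $\cT$ a fiber-type arrangement, possibly in another space, whose members are identified with some members of $\cA$. Let $h:G(\cA^\sigma)\to N_c(\cT^\tau)$ be a homomorphism which sends $x_H$ to $\varepsilon x_H$ for $H\in\cT$ and to $0$ otherwise. Let $H\in\cA\setminus\cT$. Suppose that every non-empty layer of $\cT$ has a member $H'$ such that, in the space of $\cA$, the intersection $H\cap H'$ is non-empty and lies in no other member of $\cT$. Then $h$ maps the meridians of $H$ into $\gamma_cN_c(\cT^\tau)$.
\end{lema}

\begin{proof}
Let $\mu$ be a meridian of $H$. We know that $h(\mu)\in\gamma_2$. Suppose that $h(\mu)\in\gamma_k$ with $2\leq k<c$, and let $y$ be its class in $\gr_k$. The local fundamental group at a generic point of $H\cap H'$ contains a conjugate of $\mu$. It also has a central element with homology class $\sum_{H''\supset H\cap H'}x_{H''}$, and $h$ sends this class to $\varepsilon x_{H'}$. As $k+1\leq c$, we get $[y,x_{H'}]=0$ in $\gr_{k+1}G(\cT^\tau)$. By Lemma~\ref{lem-center}, $y=0$. We conclude by induction, using residual nilpotence if $c=\infty$.
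\end{proof}

For a projective line arrangement, $H^1$ of the complement consists of the vectors $\sum a_Ly_L$ with $\sum a_L=0$, where $L$ runs over all the lines. The first resonance variety is the union of the subspaces of $H^1\otimes\CC$ of dimension at least $2$ on which the cup product vanishes. It depends only on the combinatorics, and it is preserved by isomorphisms of the groups $N_2$, because the kernel of the cup product is dual to $\gr_2$. A point $Q$ of multiplicity $m\geq3$ gives an irreducible component $R_Q$ of dimension $m-1$, spanned by the $y_L-y_{L'}$ with $L,L'\ni Q$. Every component of dimension at least $4$ is of this form~\cite{FY,Yu}.

\begin{prop}\label{prop-rigid}
Let $\cA$ be a thick fiber-type arrangement in $K^n$, $n\geq2$. There is a supersolvable line arrangement $\cL$ over $K$ with the following property. If $N_c(\cL^\sigma)\cong N_c(\cL^\tau)$, then there is a homomorphism $\theta:G(\cA^\sigma)\to N_c(\cA^\tau)$ with multiplier $\pm1$.
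\end{prop}

\begin{proof}
By the Zariski--Lefschetz theorem~\cite{HL}, cutting by a plane in a suitable non-empty Zariski open set does not change the fundamental group of the complement. Choose such a plane over $\QQ$, for all embeddings of $K$ at once. We get lines $L_1,\dots,L_r$, indexed by $\cA$. Let $L_0$ be the line at infinity. All the choices below are generic and made over $K$.

Add two lines $Z_1,Z_2$ and put $Q_{k,i}=Z_k\cap L_i$, for $k=1,2$ and $0\leq i\leq r$. Add further lines through each $Q_{k,i}$. Finally choose a vertical direction, and add the vertical line through each affine singular point obtained so far, together with some more vertical lines. The result $\cL$ is supersolvable. We choose the numbers of added lines so that each $Q_{k,i}$ has multiplicity at least $5$, different from the multiplicity of every other point of $\cL$.

Let $\varphi:N_c(\cL^\sigma)\to N_c(\cL^\tau)$ be an isomorphism. The induced automorphism $\varphi^*$ of $H^1$ preserves each $R_{k,i}=R_{Q_{k,i}}$, by its dimension. Write $y_i=y_{L_i}$ and let $i\neq j$. The only lines of $\cL$ which meet both $\{Q_{1,i},Q_{1,j}\}$ and $\{Q_{2,i},Q_{2,j}\}$ are $L_i$ and $L_j$. Also $y_i-y_j=(y_i-y_{Z_k})-(y_j-y_{Z_k})$. Hence
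\[
(R_{1,i}+R_{1,j})\cap(R_{2,i}+R_{2,j})=\CC(y_i-y_j).
\]
Since $\varphi^*$ is invertible over $\ZZ$, it sends $y_i-y_j$ to $\pm(y_i-y_j)$. The relation $y_i-y_j=(y_i-y_0)-(y_j-y_0)$ shows that all the signs are equal to one $\varepsilon$. Therefore the composite
\[
h:G(\cL^\sigma)\longrightarrow N_c(\cL^\sigma)\overset{\varphi}{\longrightarrow}N_c(\cL^\tau)\longrightarrow N_c(\cA^\tau)
\]
sends $x_{L_i}$ to $\varepsilon x_{L_i}$ for $1\leq i\leq r$, and the classes of the added lines to $0$.

An added line is parallel to none of $L_1,\dots,L_r$ and passes through at most one of their intersection points. So it meets at least one of two parallel lines of each layer at a point lying on no other $L_i$. By Lemma~\ref{lem-kill}, $h$ maps the meridians of the added lines into the central subgroup $\gamma_cN_c(\cA^\tau)$. Multiplying $h$ by a homomorphism from the free abelian group $H_1(M(\cL^\sigma))$ to this subgroup, we may assume that it kills them. Then $h$ factors through $G(\cA^\sigma)$.
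\end{proof}

\subsection{Comparison of two projections}
\mbox{}

Let $\cA$ be an arrangement in a vector space $W$, and let $\theta:G(\cA^\sigma)\to N_c(\cA^\tau)$ have multiplier $\varepsilon$. For a linear surjection $P:W\to V$, let $\cA_P$ be the set of hyperplanes $H\subset V$ with $P^{-1}H\in\cA$.

Suppose that $\cY\subset\cT\subset\cA_P$ with $\cT$ fiber-type. A hyperplane of $W$ which is not a preimage under $P$ meets every member of $P^{-1}\cT$, and the intersection lies in no other member. By Lemma~\ref{lem-kill}, the map $P_*\theta:G(\cA^\sigma)\to N_{c-1}(\cY^\tau)$ factors through $P_*:G(\cA^\sigma)\to G(\cA_P^\sigma)$. For any arrangement $\cE\supset\cA_P$ in $V$ we thus obtain a homomorphism
\[
\theta_{P,\cY}:G(\cE^\sigma)\longrightarrow G(\cA_P^\sigma)\longrightarrow N_{c-1}(\cY^\tau).
\]
It is well defined up to conjugation, and it kills the meridians of $\cE\setminus\cA_P$. We write $\sim$ for equality of homomorphisms up to conjugation in the target.

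\begin{lema}\label{lem-compare}
Let $\cT$ be a fiber-type arrangement in $V$, and let $e$ be the last coordinate vector. Let $t$ be a linear form on $W$ such that $(P,t):W\to V\oplus K$ is onto, and put $P'=P+te$. If $\cA$ contains $P^{-1}\cT$, $P'^{-1}\cT$ and $\{t=0\}$, and $\cE\supset\cA_P\cup\cA_{P'}$, then $\theta_{P,\cT}\sim\theta_{P',\cT}$.
\end{lema}

\begin{proof}
Put $G=G(\cT^\tau)$. Let $F\subset G$ be the free group of the last layer, and $I\subset\ZZ F$ its augmentation ideal, with $I^\infty=0$.

\emph{Step 1: a configuration space.} The space
\[
Z=\{(v,t)\mid v\in M(\cT^\tau),\ v+te\in M(\cT^\tau),\ t\neq0\}
\]
is the complement of a fiber-type arrangement, with $t$ as last coordinate. Let $\pi,\pi':\pi_1(Z)\to G$ be induced by $(v,t)\mapsto v$ and $(v,t)\mapsto v+te$. They agree modulo $F$. Taking $t$ positive and small gives a common section $s$ of $\pi$ and $\pi'$. The subgroup $s(G)$ commutes with the meridian $m$ of $\{t=0\}$, and $\pi_1(Z)=\widetilde F\rtimes s(G)$ with $\widetilde F=\ker\pi\cong F*\langle m\rangle$.

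The kernel $\Omega$ of $\pi':\widetilde F\to F$ is the normal closure of $m$ in $\widetilde F$. The Fox derivative $\partial/\partial m$, followed by $\pi'$, identifies its abelianization with $\ZZ F$; it sends $fmf^{-1}$ to $\pi'(f)$. It maps $\Omega\cap\gamma_k\pi_1(Z)=\Omega\cap\gamma_k\widetilde F$ into $I^{k-1}$. Conjugation by $z\in\pi_1(Z)$ becomes
\begin{equation}\label{eq-action}
\xi\longmapsto\pi'(z)\,\xi\,\pi(z)^{-1},\qquad \xi\in\ZZ F\subset\ZZ G,
\end{equation}
as one checks separately for $z\in\widetilde F$ and for $z\in s(G)$.

\emph{Step 2: a relation in the group ring.} Let $\vartheta:G(\cA^\sigma)\to\pi_1(Z)/\gamma_{c+1}$ be $\theta$ followed by $(P,t)_*$. Let $D$ be the hyperplane $\{t=0\}$ of the complexification of $W$, with the other members of $\cA^\sigma$ and those of $(P^{-1}\cE)^\sigma$ removed. Place the base point near $D$, and let $\mu$ be the small meridian of $D$. By Lemma~\ref{lem-kill}, both $\pi\vartheta(\mu)$ and $\pi'\vartheta(\mu)$ lie in $\gamma_c$. Since $F\cap\gamma_cG=\pi'(\gamma_c\widetilde F)$, there is $\omega\in\Omega$ congruent to $\vartheta(\mu)$ modulo $\gamma_c\pi_1(Z)$. Write its class in $\ZZ F$ as $\varepsilon\xi$. Then $\xi$ has augmentation $1$.

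Let $\Sigma\subset G\times G$ be the group of pairs $(\pi(z),\pi'(z))$, where $z$ commutes with $\omega$ modulo $\gamma_{c+1}\pi_1(Z)$. By \eqref{eq-action},
\begin{equation}\label{eq-relation}
ba^{-1}\in F\quad\text{and}\quad b\,\xi\,a^{-1}\equiv\xi\bmod I^c\qquad\text{for all }(a,b)\in\Sigma .
\end{equation}
On $D$ the maps $P$ and $P'$ coincide, and they induce a surjection $\pi_1(D)\to G(\cE^\sigma)$. Loops in $D$ can be pushed off to loops in $M(\cA^\sigma)$ which commute with $\mu$. Their images under $\vartheta$ commute with $\omega$, because $\gamma_c$ is central modulo $\gamma_{c+1}$. So every pair $(\theta_{P,\cT}(g),\theta_{P',\cT}(g))$ is the class of an element of $\Sigma$. It is now enough to find $f\in F$ with $f^{-1}bf\equiv a\bmod\gamma_cG$ for all $(a,b)\in\Sigma$.

\emph{Step 3: the case $c=\infty$.} By \eqref{eq-relation}, $\Sigma$ permutes the finite support of $\xi$. Fix $f$ in this support. For each $(a,b)\in\Sigma$ there is $n\geq1$ with $b^nfa^{-n}=f$. Since roots in $G$ are unique, $f^{-1}bf=a$.

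\emph{Step 4: the case $c<\infty$.} The second relation in \eqref{eq-relation} reads
\begin{equation}\label{eq-relation2}
(ba^{-1}-1)\,a\xi a^{-1}\equiv\xi-a\xi a^{-1}\bmod I^c .
\end{equation}
If $F$ has rank at most $1$, it is central in $G$, and we get $ba^{-1}\in\gamma_cF$ at once. Assume that $F$ has a basis $y_1,\dots,y_n$ with $n\geq2$. The graded ring of $\ZZ F$ is the free associative ring on the classes $Y_j$ of $y_j-1$.

The first projection $\Sigma\to G$ is onto. Indeed, $\theta_{P,\cT}$ is onto because it is onto in homology and its target is nilpotent, and the elements $z=s(a)$ show that $(a,a)\in\Sigma$ for $a\in\gamma_cG$.

Suppose that $\xi\in1+I^k$ with $1\leq k\leq c-1$; this holds for $k=1$. As $G$ acts trivially on $I^k/I^{k+1}$, relation \eqref{eq-relation2} gives $ba^{-1}-1\in I^{k+1}$, that is, $ba^{-1}\in\gamma_{k+1}F$. If $k=c-1$ we are done. Otherwise let $\xi_k$ be the class of $\xi-1$ in $I^k/I^{k+1}$. Taking $a=y_j$ in \eqref{eq-relation2} and looking at degree $k+1$, we see that $[Y_j,\xi_k]$ is a Lie element for every $j$.

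We claim that $\xi_k$ is a Lie element. Let $\Delta$ be the coproduct for which the $Y_j$ are primitive. The element $\Delta\xi_k-\xi_k\otimes1-1\otimes\xi_k$ commutes with every $Y_j\otimes1+1\otimes Y_j$. If it is not zero, take its non-zero component of bidegree $(i,k-i)$ with $i$ maximal; here $i\geq1$. This component commutes with every $Y_j\otimes1$. That is impossible, since the center of the free associative ring is $\ZZ$. Hence $\xi_k$ is primitive, and the claim follows from Friedrichs' criterion and the fact that the free Lie ring is a direct summand of the free associative ring.

Thus $\xi\equiv f\bmod I^{k+1}$ for some $f\in\gamma_kF$. Replace $\xi$ by $f^{-1}\xi$ and each $(a,b)$ by $(a,f^{-1}bf)$. This preserves \eqref{eq-relation} and increases $k$ by one. We conclude by induction.
\end{proof}

\subsection{Arrangements which remember a symmetry}
\mbox{}

\begin{prop}\label{prop-symmetry}
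Given a non-empty finite family of symmetric pairs over $K$, there is a supersolvable line arrangement $\cL$ over $K$ with the following property. If $3\leq c\leq\infty$ and $N_c(\cL^\sigma)\cong N_c(\cL^\tau)$, then there is $\varepsilon=\pm1$ such that, for every pair $(C,\cB)$ of the family, some homomorphism $\Gamma_{c-2}(\cB^\sigma)\to\Gamma_{c-2}(\cB^\tau)$ has multiplier $\varepsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Let $(C,\cB)$ be one of the pairs, in $V=K^d$ with basis $e_1,\dots,e_d$. Let $\cT^0$ be the thick closure of $\cB$, and let $\cX=\bigcup_{g\in C}g\cT^0$. For $\cY\in\{\cB,\cX\}$ and $1\leq i\leq d$, let $\cT(\cY,i)$ be the fiber-type closure of $\cY$ for an ordering of the coordinates in which the $i$-th comes last. All members of $\cT(\cY,i)\setminus\cY$ are parallel to $e_i$.

Consider the space with coordinates $u\in V$, $v\in V$, and one further coordinate $t_{\cY,i}$ for each $(\cY,i)$. Define linear surjections onto $V$ by
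\begin{align*}
P_{g,i}&=(v_1,\dots,v_i,(gu)_{i+1},\dots,(gu)_d)&&(g\in C,\ 0\leq i\leq d),\\
P^{\cY,i}&=u+t_{\cY,i}\,e_i&&(\cY\in\{\cB,\cX\},\ 1\leq i\leq d).
\end{align*}
Take the hyperplanes required by Lemma~\ref{lem-compare} for the following data, with $e=e_i$ and $1\leq i\leq d$:
\begin{enumerate}
\item[(a)] $P=P_{g,i-1}$, \ $P'=P_{g,i}$, \ $t=v_i-(gu)_i$, \ $\cT=\cT(\cX,i)$;
\item[(b)] $P=u$, \ $P'=P^{\cY,i}$, \ $t=t_{\cY,i}$, \ $\cT=\cT(\cY,i)$.
\end{enumerate}
Then take the thick closure, with the coordinates $t_{\cY,i}$ placed last. The equations in the layer of $t_{\cY,i}$ involve only $u$ and $t_{\cY,i}$, so the hyperplanes that they force us to add involve only $u$. Hence the only members whose equations involve $t_{\cY,i}$ are
\begin{equation}\label{eq-layer}
t_{\cY,i}=0,\qquad t_{\cY,i}=1,\qquad (P^{\cY,i})^{-1}H\quad(H\in\cY\text{ not parallel to }e_i).
\end{equation}

Let $\cA$ be the product of the arrangements so obtained for all the pairs of the family. It is thick and fiber-type. Let $\cL$ be given by Proposition~\ref{prop-rigid}. If $N_c(\cL^\sigma)\cong N_c(\cL^\tau)$, we get $\theta:G(\cA^\sigma)\to N_c(\cA^\tau)$ with some multiplier $\varepsilon=\pm1$. Fix again one pair $(C,\cB)$, and regard the maps above as defined on the whole product. Let $\cE$ be a $C$-invariant arrangement in $V$ containing $\cA_P$ for all these maps $P$.

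\emph{Step 2: descent and equivariance.} Let $\cY\in\{\cB,\cX\}$ and $H\in\cE\setminus\cY$. Choose $i$ such that $H$ is not parallel to $e_i$, and put $P'=P^{\cY,i}$. By \eqref{eq-layer}, $H\notin\cA_{P'}$, so $\theta_{P',\cY}$ kills the meridians of $H$. By Lemma~\ref{lem-compare} applied to (b), so does $\theta_{u,\cY}$. Therefore $\theta_{u,\cY}$ induces a homomorphism
\[
\psi_\cY:G(\cY^\sigma)\longrightarrow N_{c-1}(\cY^\tau)
\]
with multiplier $\varepsilon$. The maps $\psi_\cX$ and $\psi_\cB$ commute with the projections given by $\cB\subset\cX$.

We have $P_{g,0}=gu$ and $P_{g,d}=v$. Lemma~\ref{lem-compare} applied to (a) gives $\theta_{gu,\cX}\sim\theta_{v,\cX}\sim\theta_{u,\cX}$ for all $g\in C$. By definition, $\theta_{gu,\cX}\circ g_*\sim g_*\circ\theta_{u,\cX}$. Hence
\begin{equation}\label{eq-equiv}
\psi_\cX\circ g_*\sim g_*\circ\psi_\cX\qquad(g\in C).
\end{equation}

\emph{Step 3: extension to $\Gamma$.} By \eqref{eq-equiv}, for each $a\in\Gamma(\cX^\sigma)$ there is $a'\in\Gamma(\cX^\tau)$, with the same image in $C$, such that
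\[
\psi_\cX(axa^{-1})=a'\,\psi_\cX(x)\,a'^{-1}\qquad\text{for all }x\in G(\cX^\sigma).
\]
Two choices of $a'$ differ by an element of $G(\cX^\tau)$ which commutes, modulo $\gamma_c$, with elements of every homology class. By Lemma~\ref{lem-center}(2) and induction on $k\leq c-2$, its image in $G((\cT^0)^\tau)$ lies in $\gamma_{c-1}$. The same then holds for its image in $G(\cB^\tau)$.

So $a\mapsto a'$ is a well-defined homomorphism $\Gamma(\cX^\sigma)\to\Gamma_{c-2}(\cB^\tau)$ over the identity of $C$. On $G(\cX^\sigma)$ it is induced by $\psi_\cB$. It therefore kills the kernel of $\Gamma(\cX^\sigma)\to\Gamma_{c-2}(\cB^\sigma)$, and it gives the required homomorphism.
\end{proof}

\section{The truncated bar complex}\label{sec-bar}

We now restrict the multipliers of endomorphisms of $\widehat\Gamma_d(\cB^\sigma)$, for symmetric pairs of dimension $d$. In this section $R=\ZZ/n$ for some $n\geq2$, and tensor products are over~$R$.

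\subsection{Truncation and homology}
\mbox{}

For a group $G$, filter $RG$ by the powers of its augmentation ideal $I_G$. Give $R[G^i]=(RG)^{\otimes i}$ the tensor product filtration $\Fil^\bullet$. Faces and degeneracies preserve it, so the bar complex $R[G^\bullet]$ is a filtered complex. We say that a module has \emph{pure weight} $i$ if $\Fil^i$ is everything and $\Fil^{i+1}=0$. The next lemma is a filtered form of the resolutions of Cohen and Suciu~\cite{CS}.

\begin{lema}\label{lem-linear}
Let $\cT$ be a fiber-type arrangement in $K^d$ and $G=G(\cT^\sigma)$. Then $R[G^\bullet]$ is filtered homotopy equivalent to a complex $E_\bullet$ with zero differential, where $E_i$ is a free $R$-module of pure weight $i$ and $E_i=0$ for $i>d$.
\end{lema}

\begin{proof}
We construct a resolution $RG\otimes E_\bullet\to R$ by $RG$-modules, with $E_i$ as in the statement, which has a filtered differential and a filtered $R$-linear contraction. The bar resolution also has such a contraction. The usual recursive formulas for comparison maps and homotopies use only the differentials, the contractions and extension by $RG$-linearity. They therefore give a filtered homotopy equivalence between the two resolutions. Taking coinvariants proves the lemma, the differential of $E_\bullet$ being zero by weights.

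Write $G=F\rtimes G_0$ as in \S\ref{sec-ft}, and let $y_j$ be a basis of $F$. For $g\in G_0$ and $x\in I_F^a$ we have
\[
(g-1)x=x(g-1)+(gxg^{-1}-x)g,\qquad gxg^{-1}-x\in I_F^{a+1}.
\]
It follows that $\sum I_F^aI_{G_0}^b=\sum I_{G_0}^bI_F^a$, when both sums run over $a+b=k$, and also when both run over $a+b=k$ with $a\geq1$. The sums of the first kind form a multiplicative filtration whose first term is $I_G$, so they equal $I_G^k$. The sums of the second kind then equal $\bigoplus_jI_G^{k-1}(y_j-1)$. Thus multiplication gives filtered isomorphisms
\begin{equation}\label{eq-tensor}
RF\otimes RG_0\cong RG,\qquad I_F\otimes RG_0\cong\textstyle\bigoplus_jRG\,(y_j-1),
\end{equation}
where $y_j-1$ has weight $1$. They are $G$-equivariant for the diagonal action, if $fg\in F\rtimes G_0$ acts on $RF$ by $x\mapsto fgxg^{-1}$.

The complex $I_F\to RF$ is a resolution of $R$ with a filtered contraction. Tensor it with the resolution for $G_0$, which exists by induction on $d$. By \eqref{eq-tensor}, the result has the required form.
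\end{proof}

Fix $\sigma$ and a finite group $C\subset\GL_d(K)$. Let $O\subset\CC^d$ be the $C$-orbit of a point lying on no hyperplane defined over $\sigma K$. For an arrangement $\cY$ in $K^d$, let $S_\bullet(\cY)$ be the complex of singular $R$-chains of $M(\cY^\sigma)$ with all vertices in $O$. It is homotopy equivalent to the full singular complex.

Consider also the nerve of the fundamental groupoid of $M(\cY^\sigma)$ on the set $O$. A choice of paths identifies its set of $i$-simplices with $G^i\times O^{i+1}$, where $G=G(\cY^\sigma)$. This gives a filtration of its chain complex. The filtration does not depend on the paths, because the $I_G^k$ are two-sided ideals.

\begin{dfn}
The \emph{truncated bar complex} $D_\bullet(\cY)$ is the quotient of the chain complex of this nerve by $\Fil^{d+1}$.
\end{dfn}

There is a map $S_\bullet(\cY)\to D_\bullet(\cY)$, natural for inclusions of arrangements and for the action of $C$.

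\begin{lema}\label{lem-D}
\mbox{}
\begin{enumerate}
\item If $\cY$ is fiber-type, then $S_\bullet(\cY)\to D_\bullet(\cY)$ is a homotopy equivalence of complexes of $R$-modules.
\item If $(C,\cY)$ is a symmetric pair, an endomorphism of $\widehat\Gamma_d(\cY^\sigma)$ with multiplier $\lambda$ induces a filtered $RC$-linear endomorphism of $D_\bullet(\cY)$ which acts by $\lambda^k$ on $\Fil^k/\Fil^{k+1}$.
\item If both hypotheses hold, this endomorphism acts by $\lambda^i$ on $H_i(D_\bullet(\cY))$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The complement is aspherical, so $S_\bullet(\cY)$ is homotopy equivalent to the chain complex of the nerve. The nerve is the product of the nerve of $G$ and the contractible simplicial set $O^{\bullet+1}$. Hence its chain complex is filtered homotopy equivalent to $R[G^\bullet]$, and so to the complex $E_\bullet$ of Lemma~\ref{lem-linear}. Since $\Fil^{d+1}E_\bullet=0$, the same is true of $D_\bullet(\cY)$.

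(2) Put $\Gamma=\Gamma(\cY^\sigma)$ and $J=\ker(R\Gamma\to RC)=I_G\,R\Gamma$. The quotient of the groupoid by $C$ is $\Gamma$. So
\begin{equation}\label{eq-D}
D_i(\cY)=RC\otimes\bigl((R\Gamma)^{\otimes i}/\Fil^{d+1}\bigr),
\end{equation}
where $R\Gamma$ is filtered by the powers of $J$, and the differential is that of the bar complex of $\Gamma$ with coefficients in $RC$. The ring $R\Gamma/J^{d+1}$ is finite, and $\gamma_{d+1}G$ maps to $1$ in it. It is therefore the corresponding quotient of the completed group ring of $\widehat\Gamma_d(\cY^\sigma)$, and the endomorphism acts on it, respecting the cosets of $G$. This gives the action on \eqref{eq-D}. It is the identity on $R\Gamma/J=RC$ and multiplication by $\lambda$ on $J/J^2=H_1(G;R)\otimes RC$. By multiplicativity it is $\lambda^k$ in weight $k$.

(3) This follows from (2) and the filtered equivalence with $E_\bullet$.
\end{proof}

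\subsection{Two congruences}
\mbox{}

\begin{prop}\label{prop-cyclic}
Let $C\subset\GL_d(K)$ be cyclic of order $q\geq2$. There is a symmetric pair $(C,\cB)$ with the following property. For every $\sigma$, if $\lambda_1,\dots,\lambda_d$ are multipliers of endomorphisms of $\widehat\Gamma_d(\cB^\sigma)$, then
\[
(1-\lambda_1)(1-\lambda_2^2)\cdots(1-\lambda_d^d)\equiv0\bmod q .
\]
\end{prop}

\begin{proof}
Take $R=\ZZ/q$, fix $\sigma$, and let $D^\bullet$, $S^\bullet$ denote the $R$-duals. Consider the map
\[
\varinjlim D^\bullet(\cY)\longrightarrow\varinjlim S^\bullet(\cY),
\]
where $\cY$ runs over all arrangements in $K^d$. Fiber-type arrangements are cofinal, so it is a quasi-isomorphism by Lemma~\ref{lem-D}(1). The $\cY$ for which $(C,\cY)$ is a symmetric pair are cofinal too. Since $C$ acts freely on $O$, all the terms are direct limits of coinduced $C$-modules, and hence acyclic. The map therefore remains a quasi-isomorphism on $C$-invariants. Taking the limit over symmetric pairs, we obtain
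\[
\varinjlim H^{2d+1}(D^\bullet(\cY)^C)=\varinjlim H^{2d+1}(M(\cY^\sigma)/C;R)=0,
\]
because $M(\cY^\sigma)/C$ is a manifold of real dimension $2d$.

Let $W_k\subset D^\bullet(\cY)^C$ be the subcomplex of cochains vanishing on $\Fil^{k+1}$. Then $W_d$ is the whole complex, and $W_0$ is the standard cochain complex of $C$. Let $\eta$ generate $H^{2d+1}(W_0)=H^{2d+1}(C;R)\cong\ZZ/q$. We have shown that $\eta$ dies in $H^{2d+1}(W_d)$ for all large $\cY$. Choose $\cB$ large enough for each of the finitely many $\sigma$. For $\cY=\cB$, the class $\eta$ is then in the image of the connecting map from $H^{2d}(W_d/W_0)$.

Let $\varphi_k$ be an endomorphism with multiplier $\lambda_k$. By Lemma~\ref{lem-D}(2), $\varphi_k^*-\lambda_k^k$ maps $W_k$ into $W_{k-1}$. So the operator $(\varphi_1^*-\lambda_1)\cdots(\varphi_d^*-\lambda_d^d)$ is zero on $W_d/W_0$, and it kills $\eta$. On $W_0$ it is multiplication by $\prod_k(1-\lambda_k^k)$.
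\end{proof}

\begin{prop}\label{prop-trace}
Let $(C,\cB)$ be a symmetric pair, where $\cB$ consists of $r\geq2$ lines through the origin of $K^2$. If $\lambda$ is the multiplier of an endomorphism of $\widehat\Gamma_2(\cB^\sigma)$, then
\[
(1-\lambda)(1-(r-1)\lambda)\equiv0\bmod|C| .
\]
\end{prop}

\begin{proof}
We may assume $C\neq1$. Take $R=\ZZ/|C|$. The arrangement $\cB$ is fiber-type in coordinates for which one of its lines is $z_1=0$. The homology modules of its complement are free, of ranks $1$, $r$ and $r-1$. The space $M(\cB^\sigma)/C$ has the homotopy type of a finite complex. So, by Lemma~\ref{lem-D}(1), there is an $RC$-linear quasi-isomorphism to $D_\bullet(\cB)$ from a bounded complex $\Phi_\bullet$ of finitely generated free $RC$-modules.

The endomorphism of $D_\bullet(\cB)$ lifts, up to homotopy, to an $RC$-linear endomorphism of $\Phi_\bullet$. The trace over $R$ of an $RC$-linear endomorphism of a free $RC$-module is a multiple of $|C|$, so it is zero. The Hopf trace formula applies because the homology is free. By Lemma~\ref{lem-D}(3) it gives $1-r\lambda+(r-1)\lambda^2=0$ in $R$.
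\end{proof}

\begin{prop}\label{prop-multipliers}
For every prime $p$ there is a symmetric pair $(C,\cB)$ of dimension $d=d_p$ with the following property. For every $\sigma$, the multiplier $\lambda$ of an endomorphism of $\widehat\Gamma_d(\cB^\sigma)$ has its $p$-component in $U_p$.
\end{prop}

\begin{proof}
Let $L$ and $q$ be as in \S\ref{sec-fields}, and identify $L$ with $K^d$. We must show that $\lambda\bmod q$ lies in $\Gal(L/K)$. By Lemma~\ref{lem-galois}, every element of $U_p$ is the $p$-component of a multiplier, whatever the symmetric pair.

Suppose that $p$ is odd or that $d=1$. Let $C=\mu_q$ act on $L$ by multiplication, and take $\cB$ from Proposition~\ref{prop-cyclic}. Put $\lambda_d=\lambda$. For $k<d$ choose a multiplier $\lambda_k$ of order $d$ modulo $p$, so that $1-\lambda_k^k$ is a unit modulo $q$. We obtain $\lambda^d\equiv1\bmod q$. This suffices if $d=1$. It also suffices if $p$ is odd, since $\Gal(L/K)$ is then the subgroup of order $d$ of the cyclic group $(\ZZ/q)^\times$.

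Suppose that $p=2$ and $d=2$. The non-trivial automorphism $x\mapsto\bar x$ of $L/K$ acts on $\mu_q$ by $\zeta\mapsto\zeta^a$, with $a\equiv-1\bmod4$. Let $C$ be the group of order $2q$ formed by the maps $x\mapsto\zeta x$ and $x\mapsto\zeta\bar x$, for $\zeta\in\mu_q$. The square of $x\mapsto\zeta\bar x$ is multiplication by $\zeta^{1+a}$. So the only non-trivial elements of $C$ with a non-zero fixed vector are the maps $x\mapsto\zeta\bar x$ with $\zeta^{1+a}=1$. These are involutions different from $\pm1$, so each fixes a line, and these lines are distinct. Let $\cB$ be the set of these lines. Their number $r=\gcd(1+a,q)$ is divisible by~$4$.

Composing with an automorphism from Lemma~\ref{lem-galois}, we may assume $\lambda\equiv1\bmod4$. Then $1-(r-1)\lambda\equiv2\bmod4$, and Proposition~\ref{prop-trace} gives $\lambda\equiv1\bmod q$.
\end{proof}

\section{Fundamental groups of conjugate arrangements}\label{sec-main}

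\subsection{The classification of nilpotent quotients}
\mbox{}

\begin{thm}\label{thm-main}
Let $K$ be a number field. There is a supersolvable line arrangement $\cL$ over $K$ such that, for all embeddings $\sigma,\tau:K\to\CC$ and every integer $c\geq1$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ agrees on $K_c$ with $\tau$ or with $\bar\tau$;
\item $N_c(\cA^\sigma)\cong N_c(\cA^\tau)$ for every arrangement $\cA$ over $K$, of any dimension;
\item $N_c(\cL^\sigma)\cong N_c(\cL^\tau)$.
\end{enumerate}
In particular, the largest possible number of isomorphism types of $N_c$ among the conjugates of a line arrangement over $K$ is the number of archimedean places of $K_c$.
\end{thm}

\begin{proof}
Take a non-empty finite set of primes containing all $p$ with $K^{(p)}\neq\QQ$. For each of them let $(C_p,\cB_p)$ be given by Proposition~\ref{prop-multipliers}. Let $\cL$ be the arrangement attached to this family by Proposition~\ref{prop-symmetry}.

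Proposition~\ref{prop-upper} and complex conjugation show that (1) implies (2). Clearly (2) implies (3). Assume (3). If $c\leq2$, then $K_c=\QQ$ and (1) holds. Otherwise let $\varepsilon$ be the sign given by Proposition~\ref{prop-symmetry}, and write $\tau=\rho\sigma$ with $\rho\in\Aut(\CC)$.

Let $p$ satisfy $K^{(p)}\neq\QQ$ and $d=d_p\leq c-2$. We have a homomorphism $\Gamma_d(\cB_p^\sigma)\to\Gamma_d(\cB_p^\tau)$ with multiplier $\varepsilon$. Complete it, and compose it with the inverse of the isomorphism of Lemma~\ref{lem-galois}. The result is an endomorphism of $\widehat\Gamma_d(\cB_p^\sigma)$ with multiplier $\varepsilon\chi(\rho)^{-1}$. By Proposition~\ref{prop-multipliers}, $\varepsilon\chi_p(\rho)\in U_p$. By \eqref{eq-Up}, $\sigma$ agrees on $K^{(p)}$ with $\tau$ if $\varepsilon=1$, and with $\bar\tau$ if $\varepsilon=-1$. As $\varepsilon$ does not depend on $p$, this proves (1).
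\end{proof}

\begin{ejm}
For $K=\QQ(\zeta_5)$, the field of~\cite{ACGM}, we have $d_5=1$ and $K_3=K$. If $K$ has a real place, then $d_p\geq2$ for all $p$, so $K_3=\QQ$. In particular, the two real arrangements of~\cite{ACCM05}, which are conjugate over $\QQ(\sqrt5)$, have isomorphic quotients $G/\gamma_4G$.

Let $K=\QQ(\sqrt m)$, with $m>1$ square-free. The least class which distinguishes some pair of conjugate arrangements over $K$ is $4$ if $m=2$, and $(m+3)/2$ if $m$ is a prime congruent to $1$ modulo $4$. For all other $m$ there is no such class.
\end{ejm}

\begin{cor}\label{cor-galois}
Let $\rho\in\Gal(\overline\QQ/\QQ)$. If $\chi(\rho)=\pm1$, then every arrangement over $\overline\QQ$ has the same quotients $N_c$, $c<\infty$, as its conjugate by $\rho$. Otherwise $\rho$ changes the quotient $N_3$ of some supersolvable line arrangement.
\end{cor}

\begin{proof}
The first claim holds because each $K_c$ lies in a cyclotomic field. For the second, choose $n$ divisible by $4$ with $\chi(\rho)\not\equiv\pm1\bmod n$. Then $K=\QQ(\mu_n)$ satisfies $K_3=K$.
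\end{proof}

\subsection{Groups with the same nilpotent quotients}
\mbox{}

Proposition~\ref{prop-symmetry} also applies to the full groups. It shows that they contain more information than all their nilpotent quotients.

\begin{prop}\label{prop-real}
Let $n\geq3$ be odd, $\kappa=2\cos(2\pi/n)$ and $K=\QQ(\kappa)$. There is a supersolvable line arrangement $\cL$ over $K$ such that the groups $G(\cL^\sigma)$, for the different embeddings $\sigma$, are pairwise non-isomorphic.
\end{prop}

\begin{proof}
Let $g\in\GL_2(K)$ have characteristic polynomial $X^2-\kappa X+1$, and let $C=\langle g\rangle$, of order $n$. Let $\cB$ be the $C$-orbit of a line through the origin of $K^2$. Take $\cL$ from Proposition~\ref{prop-symmetry} for the pair $(C,\cB)$.

Let $\sigma(\kappa)=\zeta^a+\zeta^{-a}$, where $\zeta=e^{2\pi i/n}$. In a suitable coordinate $z$ on $\PP^1$, the element $g$ acts by $z\mapsto\zeta^{2a}z$, and $\cB^\sigma$ becomes $\mu_n$. The quotient $\Delta$ of $\Gamma(\cB^\sigma)$ by the central subgroup $\pi_1(\CC^*)$ is the orbifold group of $(\PP^1\setminus\mu_n)/C$. Thus
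\[
\Delta=\langle s\mid s^n\rangle*\langle t\mid t^n\rangle ,
\]
where $s$ and $t$ turn around $0$ and $\infty$, and the meridians are the conjugates of $st$. The images of $s,t$ in $C$ are $g^l,g^{-l}$, with $2al\equiv1\bmod n$. We mark with a prime the same objects for an embedding $\tau$.

Suppose that $G(\cL^\sigma)\cong G(\cL^\tau)$. We get a homomorphism $\Gamma(\cB^\sigma)\to\Gamma(\cB^\tau)$ with multiplier $\varepsilon=\pm1$. The image of $G(\cB^\sigma)$ in the free group $\pi_1(\PP^1\setminus\mu_n)$ surjects onto $H_1\cong\ZZ^{n-1}$, so it has trivial center. Hence we obtain a homomorphism $\Psi:\Delta\to\Delta'$ over the identity of $C$.

An element of finite order of a free product is conjugate into a factor. Define $k$ by $kl'\equiv l\bmod n$. Comparing images in $C$, we see that $\Psi(s)$ is conjugate to $s'^k$ or $t'^{-k}$, and that $\Psi(t)$ is conjugate to $s'^{-k}$ or $t'^k$. Let $\nu:\Delta'\to\ZZ/n$ send $s'$ to $1$ and $t'$ to $0$. Then $\nu\Psi(st)\in\{0,k,-k\}$. On the other hand, $\nu$ is $1$ on every meridian, and $\Psi(st)$ is homologous in $\PP^1\setminus\mu_n$ to $\varepsilon$ times a meridian. So $\nu\Psi(st)=\varepsilon$. It follows that $k\equiv\pm1$ and $a\equiv\pm a'\bmod n$, that is, $\sigma=\tau$.
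\end{proof}

\begin{cor}\label{cor-depth}
Let $3\leq c\leq\infty$ and $m\geq2$. There are $m$ Galois-conjugate supersolvable line arrangements whose groups have isomorphic profinite completions and isomorphic quotients $N_k$ for all $k<c$, while their quotients $N_c$ are pairwise non-isomorphic. For $c=\infty$, the last statement is about the groups themselves. If $c$ is even or infinite, the arrangements can be taken real.
\end{cor}

\begin{proof}
The completions are isomorphic by Lemma~\ref{lem-galois}. Let $c$ be finite and $d=c-2$. Choose a prime $p\equiv1\bmod d$ with $p>2dm$, and let $K\subset\QQ(\mu_p)$ be the subfield with $[\QQ(\mu_p):K]=d$. Then $K_{c-1}=\QQ$ and $K_c=K$. The field $K$ has at least $m$ archimedean places, and it is totally real if $d$ is even. Theorem~\ref{thm-main} gives the result.

For $c=\infty$, let $n$ be a product of $j$ distinct odd primes, with $2^{j-1}\geq m$. Take $K$ and $\cL$ as in Proposition~\ref{prop-real}. Then $K^{(p)}=\QQ(\cos(2\pi/p))$ if $p$ divides $n$, and $K^{(p)}=\QQ$ otherwise. The $2^{j-1}$ embeddings $\kappa\mapsto2\cos(2\pi a/n)$ with $a^2\equiv1\bmod n$ agree on every $K^{(p)}$. By Theorem~\ref{thm-main} they give the same quotients $N_k$ for all finite $k$, and by Proposition~\ref{prop-real} they give pairwise non-isomorphic groups.
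\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCM05} E.~Artal, J.~Carmona, J.I. Cogolludo-Agust\'in, and M.~Marco, \emph{Topology and combinatorics of real line arrangements}, Compos. Math. \textbf{141} (2005), 1578--1588.

\bibitem{ACCM07} E.~Artal, J.~Carmona, J.I. Cogolludo-Agust\'in, and M.~Marco, \emph{Invariants of combinatorial line arrangements and Rybnikov's example}, Singularity theory and its applications, Adv. Stud. Pure Math., vol.~43, Math. Soc. Japan, pp.~1--34.

\bibitem{ACGM} E.~Artal, J.I. Cogolludo-Agust\'in, B.~Guerville-Ball\'e, and M.~Marco, \emph{An arithmetic Zariski pair of line arrangements with non-isomorphic fundamental group}, RACSAM \textbf{111} (2017), 377--402; arXiv:1507.00190.

\bibitem{AGV} E.~Artal, B.~Guerville-Ball\'e, and J.~Viu-Sos, \emph{Fundamental groups of real arrangements and torsion in the lower central series quotients}, Exp. Math. \textbf{29} (2020); arXiv:1704.04152.

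\bibitem{CH} J.~Cirici and G.~Horel, \emph{\'Etale cohomology, purity and formality with torsion coefficients}, J. Topol. \textbf{15} (2022).

\bibitem{CS} D.C. Cohen and A.I. Suciu, \emph{Homology of iterated semidirect products of free groups}, J. Pure Appl. Algebra \textbf{126} (1998), 87--120.

\bibitem{tD} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, Berlin, 1987.

\bibitem{FR85} M.~Falk and R.~Randell, \emph{The lower central series of a fiber-type arrangement}, Invent. Math. \textbf{82} (1985), 77--88.

\bibitem{FR88} M.~Falk and R.~Randell, \emph{Pure braid groups and products of free groups}, Braids, Contemp. Math., vol.~78, Amer. Math. Soc., 1988, pp.~217--228.

\bibitem{FY} M.~Falk and S.~Yuzvinsky, \emph{Multinets, resonance varieties, and pencils of plane curves}, Compos. Math. \textbf{143} (2007), 1069--1088.

\bibitem{GS} F.~Grunewald and D.~Segal, \emph{Conjugacy in polycyclic groups}, Comm. Algebra \textbf{6} (1978), 775--798.

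\bibitem{Gu16} B.~Guerville-Ball\'e, \emph{An arithmetic Zariski 4-tuple of twelve lines}, Geom. Topol. \textbf{20} (2016), 537--553.

\bibitem{Gu22} B.~Guerville-Ball\'e, \emph{The loop-linking number of line arrangements}, Math. Z. \textbf{301} (2022); arXiv:2004.03550.

\bibitem{HL} H.A. Hamm and L\^e D\~ung Tr\'ang, \emph{Un th\'eor\`eme de Zariski du type de Lefschetz}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 317--355.

\bibitem{La} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem{MKS} W.~Magnus, A.~Karrass, and D.~Solitar, \emph{Combinatorial group theory}, Interscience, New York, 1966.

\bibitem{Ma} M.~Marco, \emph{A description of the resonance variety of a line combinatorics via combinatorial pencils}, Graphs Combin. \textbf{25} (2009), 469--488.

\bibitem{Na} H.~Nakamura, \emph{Galois rigidity of pure sphere braid groups and profinite calculus}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 71--136.

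\bibitem{OS} P.~Orlik and L.~Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem{Pi} P.F. Pickel, \emph{Finitely generated nilpotent groups with isomorphic finite quotients}, Trans. Amer. Math. Soc. \textbf{160} (1971), 327--341.

\bibitem{Ry} G.~Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. \textbf{45} (2011), 137--148.

\bibitem{Se} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4194--4196.

\bibitem{Su} A.I. Suciu, \emph{Profinite completions and cohomology jump loci}, preprint, 2026, arXiv:2609.38675.

\bibitem{Yu} S.~Yuzvinsky, \emph{A new bound on the number of special fibers in a pencil of curves}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1641--1648.

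\end{thebibliography}

\end{document}
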